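\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage{parskip}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qtn}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\om}{\omega}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\dH}{d_{\mathrm{Hofer}}}
\newcommand{\til}[1]{\widetilde{#1}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Pairs of points and flats in Hofer's geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Polterovich and Shelukhin that the
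compactly supported smooth functions on an interval, with the uniform norm,
embed isometrically as a subgroup of $\Ham(S^2)$ with Hofer's metric. The proof
rests on an explicit conformally symplectic embedding of the space of pairs of
distinct points of $S^2$ into $\CP^2$. Its only input from symplectic rigidity
is the classical Calabi quasi-morphism of $\CP^2$. Since the latter can be
built from generating functions, no Floer theory is required.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

\subsection{Overview}

The Hamiltonian diffeomorphisms of a closed symplectic manifold form a group
with a bi-invariant metric, discovered by Hofer \cite{Hofer}. An upper bound for
this metric is obtained by writing down a Hamiltonian. A lower bound has to
take into account all Hamiltonians with a given time-one map, and usually comes
from a Lagrangian submanifold that cannot be displaced from itself. On the
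two-sphere the only such circles are the equators. They show that the diameter
of the group is infinite \cite{P98}. However, any two of them intersect, and
the question of Kapovich and Polterovich, whether $\Ham(S^2)$ is
quasi-isometric to a line, stayed open from 2006 to 2021.

Polterovich and Shelukhin \cite{PS} replaced the equator by a pair of parallel
circles and found infinite-dimensional flats. We reprove their theorem. The
point of our proof is that a pair of circles needs no theory of its own. It
determines a torus in the space of unordered pairs of distinct points of $S^2$.
After its symplectic form is multiplied by a suitable constant, this space
becomes an open subset of $\CP^2$, and the torus becomes the Clifford torus.

\subsection{Flats in $\Ham(S^2)$}

Let $S^2\subset\R^3$ be the unit sphere, and let $\om$ be its area form divided
by $4\pi$. A Hamiltonian on a symplectic manifold $(M^{2n},\om)$ is a smooth
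function $H$ on $[0,1]\times M$. Its flow $\phi^t_H$ is defined by
$\iota_{X_{H_t}}\om=-dH_t$. For closed $M$, we say that $H$ has \emph{zero mean}
if $\int_M H_t\,\om^n=0$ for all $t$. As in \cite{PS}, Hofer's metric is the
bi-invariant metric determined by
\[
\dH(\phi,\id)=\inf\int_0^1\max_M|G_t|\,dt,
\]
where $G$ runs over the zero mean Hamiltonians with $\phi^1_G=\phi$.

\begin{thm}[Polterovich--Shelukhin]\label{thm:main}
Let $I$ be an open interval. There is a group homomorphism
$\Phi\colon C^\infty_c(I)\to\Ham(S^2)$ such that
\[
\dH(\Phi(f_1),\Phi(f_2))=|f_1-f_2|_{C^0}
\qquad\text{for all } f_1,f_2\in C^\infty_c(I).
\]
\end{thm}

We prove this for the same map $\Phi$ as in \cite{PS}, on the full range of
functions treated there; see Section \ref{sec:hofer}. Two results are quoted
without proof. One is Smale's theorem, in the form $\pi_1(\Ham(S^2))=\Z/2\Z$.
The other is the existence of a Calabi quasi-morphism for $\CP^2$, stated as
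Theorem \ref{thm:qm} below. The further theorems of \cite{PS}, such as those on
$S^2\times S^2$ and on homeomorphisms, are not addressed here.

The proof in \cite{PS}, which builds on work of Mak and Smith \cite{MS}, uses
bulk-deformed Lagrangian Floer theory in symmetric product orbifolds of
$S^2\times S^2$. Quasi-isometric flats were found independently by
Cristofaro-Gardiner, Humili\`ere and Seyfaddini \cite{CGHS} by means of periodic
Floer homology.

The simplest earlier route to Theorem \ref{thm:main} that we know, and the
closest to ours, goes through the link spectral invariants of
Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith \cite{CGHMSS}. Their
theory also underlies the recent paper \cite{PS26}. They work in
$\Sym^k(S^2)=\CP^k$, smooth the symplectic form along the diagonal, and compute
the disc potential of the torus of a link by comparing it with a Clifford-type
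torus. They then extract spectral invariants from a Lagrangian Floer cohomology
in which intersections with the diagonal carry a weight. On the sphere this
weight can be traded for a change of the symplectic form.

We keep two ideas from these papers: passing to unordered tuples of points, and
cutting off Hamiltonians near the diagonal. The smoothing, the disc count and
the Floer complex are all replaced by formula \eqref{eq:j} below, and no
invariant of Hamiltonian diffeomorphisms of $S^2$ is constructed.

Our other debts are as follows. The reduction to Hamiltonian loops is that of
Polterovich \cite{P98}. The idea of varying the conformal factor of an embedding
into projective space is due to Biran, Entov and Polterovich \cite{BEP}, who
applied it to the ball. Lemma \ref{lma:control} is essentially theirs as well.
The way we use that lemma to discard a cut-off is in the spirit of Borman's
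reduction of quasi-morphisms \cite{Borman}. Formula \eqref{eq:j} combines a
fibrewise dilation with the known equivariant descriptions of the complements of
the diagonal in $S^2\times S^2$ and of a conic in $\CP^2$ as disc cotangent
bundles; see Oakley and Usher \cite{OU}. For tori swept out by plane curves,
compare Chekanov and Schlenk \cite{CS}.

\medskip
\noindent
{\sc Organization of the paper:} Section \ref{sec:loops} states an inequality
for Hamiltonian loops on the sphere. Theorem \ref{thm:main} is deduced from it in
Section \ref{sec:hofer}, and the inequality is proved in Section
\ref{sec:pairs}. Section \ref{sec:further} contains two questions.

\section{Hamiltonian loops and two circles}\label{sec:loops}

Put $z(x)=x_3/2$ for $x\in S^2$. By Archimedes' theorem, $z$ pushes $\om$ forward
to the Lebesgue measure on $[-1/2,1/2]$. Let $C_s=\{z=s\}$. For a Hamiltonian $H$
on $S^2$ and $0<s<1/2$ set
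\[
\ell_s(H)=\frac12\int_0^1\Big(\min_{C_s}H_t+\min_{C_{-s}}H_t\Big)\,dt .
\]

\begin{thm}[Loop inequality]\label{thm:loop}
Let $0<s\le 1/6$. If $K$ is a zero mean Hamiltonian on $S^2$ with $\phi^1_K=\id$,
then $\ell_s(K)\le 0$.
\end{thm}

The proof occupies Section \ref{sec:pairs}.

\section{Hofer's geometry: proof of Theorem \ref{thm:main}}\label{sec:hofer}

\noindent{\sc Step 1: The homomorphism.}
Let $\cF$ be the space of even smooth functions on $\R$ with compact support in
$(-1/6,1/6)$. Identifying $I$ with $(0,1/6)$ by a diffeomorphism and extending
functions evenly, we embed $C^\infty_c(I)$ linearly and isometrically in $\cF$.
It therefore suffices to prove the theorem for $\cF$. Following \cite{PS}, for
$f\in\cF$ put
\[
H_f=f(z)-f(1/2-|z|),\qquad \Phi(f)=\phi^1_{H_f}.
\]
The functions $f(z)$ and $f(1/2-|z|)$ are smooth, have equal integrals, and are
supported in the disjoint sets $\{|z|<1/6\}$ and $\{|z|>1/3\}$. So $H_f$ has zero
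mean and $\max|H_f|=|f|_{C^0}$, whence $\dH(\Phi(f),\id)\le|f|_{C^0}$. Functions
of $z$ Poisson-commute, so $\Phi$ is a homomorphism. By bi-invariance it remains
to show that $\dH(\Phi(f),\id)\ge|f|_{C^0}$.

\medskip
\noindent{\sc Step 2: The lower bound.}
Let $G$ have zero mean and $\phi^1_G=\Phi(f)$. The loop
$\psi_t=\phi^t_{H_f}(\phi^t_G)^{-1}$ is generated by the zero mean Hamiltonian
\[
K_t=H_f-G_t\circ\psi_t^{-1}\ \ge\ H_f-\max|G_t| .
\]
For $0<s\le1/6$ we have $H_f=f(s)$ on $C_s\cup C_{-s}$, so Theorem
\ref{thm:loop} gives
\[
0\ \ge\ \ell_s(K)\ \ge\ f(s)-\int_0^1\max|G_t|\,dt .
\]
Thus $\dH(\Phi(f),\id)\ge f(s)$. As $\Phi(-f)=\Phi(f)^{-1}$ lies at the same
distance from the identity, we get $\dH(\Phi(f),\id)\ge|f(s)|$. The supremum of
the right hand side over $0<s\le1/6$ is $|f|_{C^0}$. \qed

\section{Pairs of points and the Clifford torus}\label{sec:pairs}

\subsection{The space of pairs}

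Let $W$ be the manifold of unordered pairs $\{x,y\}$ of distinct points of $S^2$,
with the symplectic form $\Omega$ induced by $\om\oplus\om$. For $0<s<1/2$ it
contains the torus
\[
L_s=\big\{\{x,y\}\;:\;x\in C_s,\ y\in C_{-s}\big\}.
\]
Let $\FS$ be the Fubini--Study form on $\CP^2$ for which lines have area $1$. In
terms of $w=a+ib\in\C^3$, with $a,b\in\R^3$, its pull-back to the unit sphere is
$\frac1\pi\sum da_k\wedge db_k$. We put $w_\pm=(w_1\pm iw_2)/\sqrt2$, and take the
Clifford torus in the unitary coordinates $(w_+,w_-,w_3)$:
\[
T=\{|w_+|=|w_-|=|w_3|\}\subset\CP^2 .
\]

\begin{prop}\label{prop:embed}
Let $0<s\le1/6$ and $c=\frac{2}{3(1-2s)}$, so that $0<c\le1$. There is a
symplectic embedding $(W,c\,\Omega)\to(\CP^2,\FS)$ that maps $L_s$ onto $T$.
\end{prop}

\begin{proof}
{\sc Step 1: The embedding.}
For $\{x,y\}\in W$ put
\[
p=\frac{x+y}{2},\qquad q=\frac{x-y}{2},\qquad
v=\frac{c\,p}{1+\sqrt{1-c^2|p|^2}} .
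\]
The vector $q$ is non-zero and is defined up to sign. It is orthogonal to $p$ and
$v$, and $|p|^2+|q|^2=1$. Since $c|p|<1$, the vector $v$ depends smoothly on the
pair, $|v|<1$, and $2v/(1+|v|^2)=cp$. Define a smooth $SO(3)$-equivariant map
$j\colon W\to\CP^2$ by
\begin{equation}\label{eq:j}
j(\{x,y\})=[\,q+i\,v\times q\,].
\end{equation}

For $e\in\R^3$ let $\xi_e$ denote the vector field, on either space, induced by
the infinitesimal rotation $x\mapsto2\pi\,e\times x$. Direct substitution gives
the usual moment maps:
\[
\iota_{\xi_e}\Omega=d(e\cdot p),\qquad
\iota_{\xi_e}\FS=d(e\cdot J),\quad\text{where}\quad
J([a+ib])=\frac{2\,a\times b}{|a|^2+|b|^2}.
\]
From $q\times(v\times q)=|q|^2v$ and $|v\times q|=|v||q|$ we get
\[
J\circ j=\frac{2v}{1+|v|^2}=c\,p .
\]
By equivariance, all the fields $\xi_e$ therefore lie in the kernel of
$j^*\FS-c\,\Omega$. On the dense set of non-antipodal pairs they span a
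three-dimensional space, and a two-form of rank at most one is zero. Hence
$j^*\FS=c\,\Omega$. In particular, $j$ is a local diffeomorphism.

Suppose that two pairs have the same image. Since $J\circ j=cp$, they have the
same $p$, $v$ and $|q|$. Write
$q'+i\,v\times q'=(\alpha+i\beta)(q+i\,v\times q)$ with $\alpha,\beta\in\R$. The
real part says that $q'=\alpha q-\beta\,v\times q$, and the imaginary part then
reads $\beta|v|^2q=\beta q$. As $|v|<1$, this forces $\beta=0$, so $q'=\pm q$ and
the pairs coincide. Thus $j$ is an embedding.

\medskip
\noindent{\sc Step 2: The image of $L_s$.}
We work in the chart $\C^2=\{w_3\ne0\}$ with coordinates $u_k=w_k/w_3$. Rotations
about the $x_3$-axis act on it by real rotation matrices. For a curve
$\gamma\subset\C$, the orbit of $\gamma\times\{0\}$ under these rotations is
\[
T_\gamma=\{(u\cos\theta,\,u\sin\theta)\;:\;u\in\gamma,\ \theta\in\R\}.
\]
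On this set $w_\pm/w_3=ue^{\pm i\theta}/\sqrt2$. So $T=T_{\gamma_0}$ for the circle
$\gamma_0=\{|u|^2=2\}$. In the line $\C\times\{0\}$ this circle bounds a disc of
$\FS$-area $|u|^2/(1+|u|^2)=2/3$.

Let $R(x_1,x_2,x_3)=(-x_1,x_2,-x_3)$ be the half-turn about the $x_2$-axis, and
consider the embedded disc
\[
D=\big\{\{x,Rx\}\;:\;z(x)\ge s\big\}\subset W .
\]
Its $\Omega$-area is twice the area of the cap $\{z\ge s\}$, that is, $1-2s$. As
$x$ goes around $C_s$, the point $Rx$ goes around $C_{-s}$ in the opposite
direction, so the difference of their longitudes takes every value. Hence $L_s$
is the orbit of $\partial D$ under rotations about the $x_3$-axis.

On $D$ we have $q=(x_1,0,x_3)$ with $x_3>0$, and $v$ is parallel to the
$x_2$-axis. So the vector in \eqref{eq:j} has $w_2=0$ and $w_3\ne0$. Thus
$j(D)=\Delta\times\{0\}$ for a smooth closed disc $\Delta\subset\C$, and
\[
j(L_s)=T_\gamma,\qquad\gamma=\partial\Delta .
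\]
The $\FS$-area of $\Delta$ is $c(1-2s)=2/3$. The origin is an interior point of
$\Delta$, being the image of the pair of poles. Finally $\Delta=-\Delta$, because
the half-turn about the $x_3$-axis commutes with $R$ and so preserves $D$.

\medskip
\noindent{\sc Step 3: Rounding the curve.}
The curves $\gamma$ and $\gamma_0$ project to embedded non-contractible circles in
the annulus $\C^*/\pm1$, each cutting off area $1/3$ at the end $u=0$. Two such
circles differ by a compactly supported Hamiltonian isotopy of the annulus.
(Join them by a smooth isotopy of circles, and dilate each circle so that it
cuts off area $1/3$. The resulting isotopy is exact, so it extends to a
Hamiltonian one.) Lifting, we find a Hamiltonian on $\C$ of the form $g_t(u^2)$,
with $g$ compactly supported in $[0,1]\times\C^*$, whose time-one map takes
$\gamma$ to $\gamma_0$.

Extend it to $\CP^2$ by
\[
\rho\big(|u_1|^2+|u_2|^2\big)\;g_t\big(u_1^2+u_2^2\big),
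\]
where $\rho$ is a compactly supported smooth function with $\rho(|u|^2)=1$
whenever $g_t(u^2)\ne0$. This Hamiltonian is invariant under the real orthogonal
group $O(2)$, which acts symplectically, so its flow commutes with $O(2)$. In
particular the flow preserves the line $\C\times\{0\}$, which is the fixed set
of a reflection, and on this line it is the flow of $g_t(u^2)$. Since the
time-one map also commutes with rotations, it takes $T_\gamma$ to
$T_{\gamma_0}=T$. Its composition with $j$ is the required embedding.
\end{proof}

\subsection{The Calabi quasi-morphism of $\CP^2$}

A real function $\mu$ on a group is a \emph{homogeneous quasi-morphism} if
$\mu(\phi\psi)-\mu(\phi)-\mu(\psi)$ is bounded and $\mu(\phi^n)=n\mu(\phi)$ for
all $n\in\Z$. Such a function is additive on commuting elements. For a
Hamiltonian $F$ on $\CP^2$, let $\til\phi_F$ be the class of the path
$\{\phi^t_F\}$ in the universal cover $\til{\Ham}(\CP^2)$, and let
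$\langle F\rangle=\int_0^1\int_{\CP^2}F_t\,\FS^2\,dt$. Note that
$\int_{\CP^2}\FS^2=1$. An open set $U$ is \emph{displaceable} if
$\phi(U)\cap\overline U=\emptyset$ for some Hamiltonian diffeomorphism $\phi$.

\begin{thm}\label{thm:qm}
There is a homogeneous quasi-morphism $\mu\colon\til{\Ham}(\CP^2)\to\R$ with the
following properties.
\begin{enumerate}[label=\arabic*.]
\item (Stability) If $F$ and $G$ have zero mean, then
\[
\mu(\til\phi_G)-\mu(\til\phi_F)\le\int_0^1\max(F_t-G_t)\,dt .
\]
\item (Calabi property) If $F$ is supported in $[0,1]\times U$ with $U$ open and
displaceable, then $\mu(\til\phi_F)=\langle F\rangle$.
\end{enumerate}
\end{thm}

This is a 2003 theorem of Entov and Polterovich \cite{EP}; see
\cite[Section 3.3]{Entov} for the present formulation. It also has a proof by
finite-dimensional generating functions, in which $\mu$ is a multiple of the
pull-back of Givental's asymptotic nonlinear Maslov index \cite{Givental}. For
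this see Ben Simon \cite{BenSimon}, or Borman and Zapolsky
\cite[Proposition 1.2 and Section 1.3]{BZ} applied to the prequantization
$\R P^5\to\CP^2$. Either choice of $\mu$ will do.

For an arbitrary Hamiltonian $F$ on $\CP^2$ put
\[
\zeta(F)=\langle F\rangle-\mu(\til\phi_F).
\]
Then $\zeta$ vanishes on Hamiltonians supported in a displaceable open set.
Applying stability to $F$ and $G$ with their means subtracted, we get
\begin{equation}\label{eq:stable}
\zeta(F)-\zeta(G)\le\int_0^1\max(F_t-G_t)\,dt\qquad\text{for all }F,G.
\end{equation}

\begin{lma}\label{lma:control}
Every Hamiltonian $F$ on $\CP^2$ satisfies
\[
\int_0^1\min_TF_t\,dt\ \le\ \zeta(F)\ \le\ \int_0^1\max_TF_t\,dt .
\]
\end{lma}

\begin{proof}
The map $P=(|w_+|^2,|w_-|^2,|w_3|^2)/|w|^2$ sends $\CP^2$ onto a triangle, its
components Poisson-commute, and $T$ is the preimage of the barycenter $o$. Any
other point of the triangle is moved by some permutation of $(w_+,w_-,w_3)$.
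Permutations are unitary, hence Hamiltonian, so such a point has a neighborhood
with displaceable preimage. Let $g$ be a smooth function on the triangle that
vanishes near $o$. By a partition of unity, $g\circ P$ is a finite sum of
functions of $P$, each supported in a displaceable open set. Their flows commute,
so $\zeta$ is additive on them, and $\zeta(g\circ P)=0$. Likewise
$\zeta(-g\circ P)=0$.

Given $\epsilon>0$, choose a neighborhood $V$ of $o$ such that
$\min_TF_t-\epsilon\le F_t\le\max_TF_t+\epsilon$ on $P^{-1}(V)$ for all $t$. Take
$g\ge0$ as above with $g\ge2\max|F|$ outside $V$. Then on all of $\CP^2$
\[
F_t-g\circ P\le\max_TF_t+\epsilon,\qquad
-g\circ P-F_t\le-\min_TF_t+\epsilon .
\]
Apply \eqref{eq:stable} to the pairs $(F,\,g\circ P)$ and $(-g\circ P,\,F)$, and
let $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:loop}}

We shall use the variation of constants formula. Let $F^r$, $r\in[0,1]$, be a
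smooth family of Hamiltonians on a closed symplectic manifold, with $F^0=0$, and
put $\phi_{r,t}=\phi^t_{F^r}$. Then the path $r\mapsto\phi_{r,1}$ is the flow of
the Hamiltonian $E$ given by
\begin{equation}\label{eq:variation}
E_r\circ\phi_{r,1}=\int_0^1(\partial_rF^r_t)\circ\phi_{r,t}\,dt .
\end{equation}
Indeed, the vector field $Y_{r,t}=(D\phi_{r,t})^{-1}\partial_r\phi_{r,t}$ satisfies
$Y_{r,0}=0$ and $\partial_tY_{r,t}=\phi_{r,t}^*(\partial_rX_{F^r_t})$. So $Y_{r,1}$
is the Hamiltonian vector field of the right hand side of \eqref{eq:variation}.

\medskip
\noindent{\sc Step 1: Contracting the loop.}
A monotone reparametrization of time does not change $\ell_s(K)$, so we may
assume that $K_t=0$ for $t$ near $0$ and $1$. Running through the loop twice
doubles $\ell_s(K)$. Since $\pi_1(\Ham(S^2))=\Z/2\Z$ (see \cite{Smale} and
\cite[Section 7.2]{Pbook}), we may therefore assume that the loop is
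contractible. Choose a smooth family of zero mean Hamiltonians $K^r$, with
$K^0=0$ and $K^1=K$, whose flows $\psi_{r,t}$ satisfy $\psi_{r,1}=\id$. Then
\begin{equation}\label{eq:zero}
\int_0^1(\partial_rK^r_t)\circ\psi_{r,t}\,dt=0\qquad\text{on }S^2 .
\end{equation}
Indeed, by \eqref{eq:variation} this function generates the constant path, so it
is constant on $S^2$, and its mean is zero.

\medskip
\noindent{\sc Step 2: Passing to $\CP^2$.}
By Proposition \ref{prop:embed} we regard $W$ as an open subset of $\CP^2$, with
$\FS|_W=c\,\Omega$ and $L_s=T$. On $W$, the isotopy
\[
t\mapsto\Psi_{r,t},\qquad\Psi_{r,t}(\{x,y\})=\{\psi_{r,t}(x),\psi_{r,t}(y)\},
\]
is generated with respect to $\FS$ by $c\,(K^r_t(x)+K^r_t(y))$. The union of the
tori $\Psi_{r,t}(T)$ over $(r,t)\in[0,1]^2$ is a compact subset of $W$. Choose
$\chi\in C^\infty_c(W)$ equal to $1$ near this subset, and define Hamiltonians on
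$\CP^2$ by
\[
F^r_t(\{x,y\})=c\,\chi(\{x,y\})\,\big(K^r_t(x)+K^r_t(y)\big)
\]
on $W$ and by zero elsewhere. Their flows $\phi_{r,t}$ agree with $\Psi_{r,t}$ on
$T$. In particular $\phi_{r,1}$ fixes $T$ pointwise. By \eqref{eq:zero}, applied
at $x$ and at $y$, the Hamiltonian $E$ defined by \eqref{eq:variation} vanishes
on $T$ for all $r$.

\medskip
\noindent{\sc Step 3: Comparing two sides of a square.}
Since $\phi_{0,t}=\phi_{r,0}=\id$, the paths $t\mapsto\phi_{1,t}$ and
$r\mapsto\phi_{r,1}$ are homotopic with fixed endpoints. That is,
$\til\phi_{F^1}=\til\phi_E$. Integrating \eqref{eq:variation} over $\CP^2$ and over
$r$ gives $\langle E\rangle=\langle F^1\rangle$. Hence $\zeta(F^1)=\zeta(E)$, and
Lemma \ref{lma:control} yields
\[
2c\,\ell_s(K)=\int_0^1\min_TF^1_t\,dt\ \le\ \zeta(F^1)=\zeta(E)\ \le\
\int_0^1\max_TE_r\,dr=0 .
\]
This proves Theorem \ref{thm:loop}, and with it Theorem \ref{thm:main}. \qed

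\begin{rmk}
The hypothesis $s\le1/6$ enters only through the inequality $c\le1$, which makes
\eqref{eq:j} defined on all of $W$. It is pointed out in \cite{PS} that the
constant $1/6$ in the definition of $\cF$ cannot be increased.
\end{rmk}

\section{Further directions}\label{sec:further}

\subsection{More circles}
The applications to area-preserving homeomorphisms in \cite{PS,CGHMSS} use $k$
circles with $k\to\infty$. In Section \ref{sec:pairs}, only Proposition
\ref{prop:embed} depends in an essential way on having two.

\begin{qtn}
Is there an equally explicit conformally symplectic embedding of the space of
unordered $k$-tuples of distinct points of $S^2$ into $\CP^k$ that takes the
torus of a $k$-circle configuration from \cite{PS} to the Clifford torus?
\end{qtn}

\subsection{Stabilization}
The space $W$ can be shrunk because $\Omega$ is exact. The space of pairs of
distinct points of $S^2\times S^2$ contains symplectic spheres, so our argument
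does not apply to it.

\begin{qtn}
Can the results of \cite{PS} on flats and Lagrangian packing in $S^2\times S^2$ be
deduced from the rigidity of a Lagrangian torus in some closed symplectic
manifold?
\end{qtn}

\end{document}
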